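# A SHORT PROOF OF OPTIMAL ADAPTATION FOR A QUADRATIC FUNCTIONAL

Claude

*Autonomous unpublished manuscript*

The adaptive estimator of a quadratic functional introduced by Cai and Low is revisited. Each squared observation is represented as pure noise plus an independent nonnegative signal, and the estimator is bounded pathwise from above and below. The effect of choosing among the candidate estimators then has to be controlled only at the origin, where one Chernoff bound suffices. This gives a short, self-contained proof that the estimator is optimally adaptive over all Besov and $L_p$ balls, with the sharp constant in the efficient range. The dense and sparse cases are treated together.

**1. Introduction.** Since the work of Bickel and Ritov [3] it has been known that $\int f^2$ can be estimated at the parametric rate only when $f$ is smooth enough. A convenient setting for this problem is the sequence model

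$$Y_i=\theta_i+n^{-1/2}z_i,\qquad i=1,2,\ldots, \tag{1}$$

with independent standard normal errors $z_i$, in which the target is $Q(\theta)=\sum_i\theta_i^2$. Let $p,q,\alpha,M>0$ and suppose that $s=\alpha+\frac12-\frac1p>0$. The parameter space $\Theta$ will be either of the balls

$$L_p(\alpha,M)=\Big\{\theta:\sum_{i\ge1} i^{ps}|\theta_i|^p\le M^p\Big\},$$

$$B^\alpha_{p,q}(M)=\Big\{\theta:\sum_{l\ge0}2^{lsq}\Big(\sum_{2^l\le i<2^{l+1}}|\theta_i|^p\Big)^{q/p}\le M^q\Big\},$$

with the usual reading when $p$ or $q$ is infinite. Write $A(\Theta)=\sup_{\theta\in\Theta}Q(\theta)$ and

$$p_*=\min\{p,2\},\qquad s_*=\alpha+\tfrac12-\tfrac1{p_*}>0,\qquad \kappa=1+2p_*s_*,$$

$$\psi_n=n^{-(2-p_*/\kappa)}(\log n)^{2p_*s_*/\kappa}. \tag{2}$$

Minimax theory for the dense case $p\ge2$ is due to Donoho and Nussbaum [8] and Fan [10]. The sparse case $p<2$, where thresholding is needed, was settled by Cai and Low [5]. Efromovich and Low [9] found that adaptation carries a logarithmic cost, and Laurent and Massart [14] obtained adaptive rules by maximizing penalized quadratic estimators. Cai and Low [6] then built a single estimator $\hat Q$ by maximizing penalized thresholding estimators. Their main theorem states that its maximum risk is at most $4A(\Theta)n^{-1}(1+o(1))$ when $\alpha p_*>\frac12$, and at most $C\psi_n$ otherwise. Later work on thresholding for this functional concerns maxisets [15] and finite-dimensional sparsity classes [7]. We know of no proof of the adaptation theorem other than the one in [6].

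This paper gives a much shorter proof of that theorem, for the same estimator. The difficulty in [6] is to show, uniformly in $\theta$, that no candidate overshoots $Q(\theta)$ by much more than its penalty. We remove the dependence on $\theta$ by means of the representation

$$nY_i^2\overset{d}{=}U_i+W_i,\qquad U_i\sim\chi_1^2,\quad W_i\ge0,\quad EW_i=n\theta_i^2,\quad \operatorname{Var}W_i=4n\theta_i^2 . \tag{3}$$

The unobservable quantity $n^{-1}\sum W_i$ is unbiased for $Q(\theta)$, and its variance is exactly the information bound $4Q(\theta)/n$. Moreover, adding $W_i\ge0$ to the $i$th coordinate raises $n\hat Q$ by at most $W_i$. Thus $\hat Q$ exceeds $n^{-1}\sum W_i$ by no more than the value that $\hat Q$ takes on pure noise.

The representation (3) is classical. It is the Poisson mixture form of the noncentral chi-square law; see Siegel [16], Hjort [11] and Baringhaus and Grübel [2]. Thresholding of noncentral chi-square variables was studied by Johnstone [12]. The idea of bounding a penalized maximum from below by one candidate, and its overshoot by a sum over all candidates, is taken from [14] and [6]. Our contribution is to use (3) as a coordinatewise coupling, which makes that sum free of $\theta$.

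Section 2 recalls the benchmark for adaptation. Section 3 describes the estimator, states an oracle inequality and the adaptation theorem, and compares the two proofs. Section 4 contains the proofs, none of which relies on a result from the papers cited.

**2. The cost of adaptation.** Since $\kappa-p_*=2\alpha p_*-1$,

$$\psi_n=o(n^{-1})\ \text{ if }\alpha p_*>\tfrac12,\qquad \psi_n\ge n^{-1}\ \text{ if }\alpha p_*\le\tfrac12\text{ and }n\ge3. \tag{4}$$

In the first case the benchmark is the information bound $4A(\Theta)/n$; see [5]. In the second it is the following result of [6], whose dense case goes back to [9]. It is not used in the analysis of the estimator, but we include a brief proof so that optimality can also be checked here.

THEOREM 1. *Let $\Theta=L_p(\alpha,M)$ or $\Theta=B^\alpha_{p,q}(M)$. If an estimator $\tilde Q$ satisfies $E_0\tilde Q^2=O(n^{-\gamma})$ for some $\gamma>2-p_*/\kappa$, then there is $c'>0$ such that for all large $n$*

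$$\sup_{\theta\in\Theta}\big(E_\theta\tilde Q-Q(\theta)\big)^2\ge c'\psi_n .$$

In [6] this result is phrased in terms of the minimax exponent, which equals $2-p_*/\kappa$ when $\alpha p_*\le\frac12$. That is the range in which it serves as a benchmark.

**3. The adaptive procedure.**

3.1. *The estimator.* We write the estimator of [6] as a function of $x_i=nY_i^2$. Let

$$m_0=\lfloor n/(\log n)^2\rfloor,\qquad m_k=2^km_0,\qquad J=\lfloor\log_2n\rfloor ,$$

and let $I_k=\{m_{k-1}+1,\ldots,m_k\}$ for $k\ge1$. For $1\le k\le J$, $j\ge1$ and $i\in I_{k+j}$, define the thresholds

$$\tau_{k,i}=\begin{cases}2j,& k+j\le J,\\ 2(k+j-J+1)\log n,& k+j>J.\end{cases} \tag{5}$$

Put $\nu_{k,i}=E(z_1^2-\tau_{k,i})_+$, $d_k=m_k-m_0$ and $\ell_k=d_k+2\sqrt{d_k\log d_k}$. The penalized candidates are

$$\begin{aligned}F_k(x)={}&\sum_{i\le m_0}(x_i-1)+\Big(\sum_{m_0<i\le m_k}x_i-\ell_k\Big)_++\sum_{i>m_k}(x_i-\tau_{k,i})_+\\&-\sum_{m_k<i\le m_J}\nu_{k,i}-6\sqrt{m_k\log n},\end{aligned} \tag{6}$$

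and the estimator is

$$\hat Q=\frac1n\max_{1\le k\le J}F_k(nY_1^2,nY_2^2,\ldots). \tag{7}$$

This is estimator (31) of [6], with all of its tuning constants. We have only made the rounding of $m_0$ explicit and written the middle and tail thresholds as a single sequence.

3.2. *Risk bounds.* The first result involves no smoothness assumption.

PROPOSITION 1. *There is an absolute constant $n_0$ such that, for all $n\ge n_0$, all $\theta\in\ell_2$ and all $1\le k\le J$,*

$$\begin{aligned}&\Big|\{E_\theta(\hat Q-Q(\theta))^2\}^{1/2}-2\sqrt{Q(\theta)/n}\Big|\\&\qquad\le\frac{10\sqrt{m_k\log n}}n+\sum_{i>m_k}\min\Big(\theta_i^2,\frac{\tau_{k,i}}n\Big)+2\Big(\frac1n\sum_{i>m_k}\theta_i^2\Big)^{1/2}.\end{aligned} \tag{8}$$

A suitable choice of $k$ gives the adaptation theorem.

THEOREM 2. *Let $\Theta=L_p(\alpha,M)$ or $\Theta=B^\alpha_{p,q}(M)$. There is a constant $C$, depending only on $\Theta$, such that for all large $n$*

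$$\sup_{\theta\in\Theta}\Big|\{E_\theta(\hat Q-Q(\theta))^2\}^{1/2}-2\sqrt{Q(\theta)/n}\Big|\le C\big\{\psi_n^{1/2}+(n\log n)^{-1/2}\big\}. \tag{9}$$

*Consequently*

$$\sup_{\theta\in\Theta}E_\theta(\hat Q-Q(\theta))^2\ \begin{cases}=4A(\Theta)n^{-1}(1+o(1)),&\alpha p_*>\frac12,\\ \le C\psi_n,&\alpha p_*\le\frac12.\end{cases} \tag{10}$$

Statement (10) contains Theorem 2 of [6], including the boundary case $\alpha p_*=\frac12$. The bound (9) says slightly more, since it is two-sided and holds at each $\theta\in\Theta$.

3.3. *Discussion.* The proof in [6] begins with bias and variance bounds for thresholded squares, partly taken from [5], and applies them in four separate parameter regimes. To control the overshoot it identifies the stochastically worst signal in each block, using the von Mises distribution and a rearrangement inequality. It then invokes a moderate deviation theorem, Rosenthal's inequality and a chi-square oracle inequality from [12].

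Here the bias and variance calculations and the search for a worst signal are both replaced by the elementary inequality

$$w-\min(w,\tau)\le(u+w-\tau)_+-(u-\tau)_+\le w,\qquad u,w,\tau\ge0. \tag{11}$$

The remaining probability estimates are replaced by one moment generating function bound for central chi-square variables. No division into regimes is needed until the rate is read off from (4).

The proof also shows that the block thresholding in (6) is dispensable. If the second term of (6) is replaced by $\sum_{m_0<i\le m_k}(x_i-1)$, the inequalities (15) and (16) below still hold, and so do Proposition 1 and Theorem 2.

**4. Proofs.** We prove Proposition 1, then Theorem 2 and finally Theorem 1. Throughout, $n$ is large and $\|X\|=(EX^2)^{1/2}$. The constant $C$ may change from line to line and depends at most on $\Theta$.

4.1. *Preparatory results.* The first lemma is the classical representation (3).

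LEMMA 1. *For $\theta\in\ell_2$ there are independent random variables $U_1,W_1,U_2,W_2,\ldots$ with $U_i\sim\chi^2_1$, $W_i\ge0$, $EW_i=n\theta_i^2$ and $\operatorname{Var}W_i=4n\theta_i^2$, such that $(U_i+W_i)_{i\ge1}$ has the same law as $(nY_i^2)_{i\ge1}$.*

PROOF. Let $W_i$ be the sum of a Poisson$(n\theta_i^2/2)$ number of independent $\chi_2^2$ variables. A $\chi_2^2$ variable has mean 2 and second moment 8, which gives the stated moments. For $t\ge0$,

$$Ee^{-t(U_i+W_i)}=(1+2t)^{-1/2}\exp\Big\{\frac{n\theta_i^2}2\Big(\frac1{1+2t}-1\Big)\Big\}=Ee^{-t(\sqrt n\,\theta_i+z_i)^2}.\qquad\square$$

The second lemma concerns pure noise. Set

$$S_k=\sum_{i>m_k}\{(U_i-\tau_{k,i})_+-\nu_{k,i}\},\qquad N_k=\sum_{i\le m_k}(U_i-1)+S_k .$$

LEMMA 2. *For all large $n$, $EN_k^2\le14m_k$ for every $1\le k\le J$, and*

$$E\Big[\max_{1\le k\le J}F_k(U)\Big]_+^2\le\frac{54\,n}{(\log n)^3}.$$

PROOF. Let $V=(U_1-\tau)_+$ with $\tau\ge0$. Since $\chi_1^2$ is stochastically smaller than $\chi_2^2$, we have $P(V>x)\le e^{-\tau/2}e^{-x/2}$ for $x\ge0$. Integrating gives $EV\le2e^{-\tau/2}$ and $EV^2\le8e^{-\tau/2}$. For $0<t<\frac12$, using $\log y\le y-1$,

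$$\log Ee^{t(V-EV)}\le E(e^{tV}-1-tV)=\int_0^\infty t(e^{tx}-1)P(V>x)\,dx\le\frac{4t^2e^{-\tau/2}}{1-2t}. \tag{12}$$

As in [14], we also have

$$\log Ee^{t(U_1-1)}=-t-\tfrac12\log(1-2t)\le\frac{t^2}{1-2t}. \tag{13}$$

Because $|I_{k+j}|=2^{j-1}m_k$ and $m_J\le n^2/(\log n)^2$, the thresholds (5) satisfy

$$\begin{aligned}\sum_{i>m_J}e^{-\tau_{k,i}/2}&=m_J\sum_{j\ge1}2^{j-1}n^{-j-1}=\frac{m_J}{n(n-2)}\le\frac12,\\ \sum_{i>m_k}e^{-\tau_{k,i}/2}&\le m_k\sum_{j\ge1}2^{j-1}e^{-j}+\frac12=\frac{m_k}{e-2}+\frac12\le\frac32m_k .\end{aligned} \tag{14}$$

Hence $S_k$ converges almost surely and in mean square, and $EN_k^2\le2m_k+8\cdot\frac32m_k=14m_k$. The first line of (14) also gives $\sum_{i>m_J}\nu_{k,i}\le1$.

Let $N_k'=\sum_{i\le m_0}(U_i-1)+S_k$. Since $\ell_k\ge d_k$,

$$F_k(U)\le\max(N_k,N_k')+1-6\sqrt{m_k\log n}. \tag{15}$$

Take $t=\frac13\sqrt{(\log n)/m_k}$, which is at most $\frac19$ for large $n$. By (12)–(14), independence and Fatou's lemma, both $Ee^{tN_k}$ and $Ee^{tN_k'}$ are at most

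$$\exp\{7m_kt^2/(1-2t)\}\le\exp(9m_kt^2)=n.$$

Therefore $Ee^{tF_k(U)}\le2n\cdot e^{t}\cdot n^{-2}\le3/n$. As $y_+^2\le e^y$ for all real $y$,

$$E[F_k(U)]_+^2\le\frac{3}{nt^2}=\frac{27m_k}{n\log n}.$$

Now sum over $k$ and use $\sum_{k\le J}m_k\le2m_J\le2n^2/(\log n)^2$. $\square$

4.2. *Proof of Proposition 1.* First note that (11) holds. Its upper bound is clear. Its lower bound says that $(u+w-\tau)_+\ge(u-\tau)_++(w-\tau)_+$. This follows by monotonicity if a term on the right vanishes, and from $\tau\ge0$ otherwise.

The estimator depends on the data only through the $Y_i^2$. By Lemma 1 we may therefore take $n\hat Q=\max_lF_l(U+W)$. Put

$$T=\sum_{i\ge1}W_i,\qquad D_k=\sum_{i>m_k}\min(W_i,\tau_{k,i}).$$

Both sums are finite almost surely, because $ET=nQ(\theta)<\infty$.

Apply the upper bound in (11) to each positive part in (6). This gives $F_l(U+W)\le F_l(U)+T$ for every $l$.

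For a lower bound use only the $k$th candidate. Drop the positive part from the second term of (6), and apply the lower bound in (11) to each $i>m_k$. Since $\nu_{k,i}\ge0$ for $i>m_J$,

$$F_k(U+W)\ge T+N_k-D_k-2\sqrt{d_k\log d_k}-6\sqrt{m_k\log n}.$$

As $d_k\le m_k\le n^2$, we have $2\sqrt{d_k\log d_k}\le3\sqrt{m_k\log n}$. We arrive at the pathwise bounds

$$N_k-D_k-9\sqrt{m_k\log n}\ \le\ n\hat Q-T\ \le\ \max_{1\le l\le J}F_l(U). \tag{16}$$

By Lemma 2 and $m_k\ge n/(\log n)^2$, it follows that

$$\begin{aligned}\|n\hat Q-T\|&\le\sqrt{54n/(\log n)^3}+\sqrt{14m_k}+9\sqrt{m_k\log n}+\|D_k\|\\&\le10\sqrt{m_k\log n}+\|D_k\|\end{aligned}$$

once $n$ exceeds an absolute constant.

Next, $E\min(W_i,\tau)\le\min(n\theta_i^2,\tau)$. Also $\operatorname{Var}\min(W_i,\tau)\le\operatorname{Var}W_i$, because $w\mapsto\min(w,\tau)$ is a contraction. By independence,

$$\|D_k\|\le ED_k+(\operatorname{Var}D_k)^{1/2}\le\sum_{i>m_k}\min(n\theta_i^2,\tau_{k,i})+2\Big(n\sum_{i>m_k}\theta_i^2\Big)^{1/2}.$$

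Finally, $\|T-nQ(\theta)\|=2\sqrt{nQ(\theta)}$ by Lemma 1. The triangle inequality and division by $n$ give (8). $\square$

4.3. *Proof of Theorem 2.* The only property of $\Theta$ that we need, besides $|\theta_1|\le M$, is

$$\Big(\sum_{m<i\le2m}|\theta_i|^{p_*}\Big)^{1/p_*}\le Cm^{-s_*},\qquad \theta\in\Theta,\quad m=1,2,\ldots. \tag{17}$$

With $(p,s)$ in place of $(p_*,s_*)$ this is immediate for $L_p$ balls. It also holds for Besov balls, because $(m,2m]$ meets at most two levels $l$, each with $2^l>m/2$. If $p>2$, Hölder's inequality passes to the $\ell_2$ norm at the cost of a factor $m^{1/2-1/p}=m^{s-s_*}$. This proves (17).

Since $p_*\le2$, summing (17) over dyadic blocks gives

$$\sum_{i>m}\theta_i^2\le Cm^{-2s_*}. \tag{18}$$

In particular $A(\Theta)<\infty$.

Let $m_*=(n^{p_*}/\log n)^{1/\kappa}$, so that

$$\frac{m_*\log n}{n^2}=n^{p_*-2}m_*^{-2p_*s_*}=\psi_n. \tag{19}$$

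Let $k\ge1$ be the smallest integer with $m_k\ge m_*$. Then $m_k\le2\max(m_0,m_*)\le2n^\beta$, where $\beta=\max(1,p_*/\kappa)<2$. On the other hand, $m_J\ge n^2/(4\log^2n)$. Hence $J-k\ge c\log n$ for some $c>0$ and all large $n$. In particular $k\le J$. Moreover $\log n\le j/c$ whenever $k+j>J$, so (5) gives

$$\tau_{k,i}\le Cj^2\qquad\text{for all } i\in I_{k+j},\ j\ge1.$$

We now bound the three terms on the right of (8). For the first, (19) gives

$$\frac{m_k\log n}{n^2}\le2\psi_n+\frac2{n\log n}.$$

For the second, use $\min(\theta_i^2,y)\le y^{1-p_*/2}|\theta_i|^{p_*}$ together with (17) and (19):

$$\begin{aligned}\sum_{i>m_k}\min\Big(\theta_i^2,\frac{\tau_{k,i}}n\Big)&\le Cn^{p_*/2-1}\sum_{j\ge1}j^2\,(2^{j-1}m_k)^{-p_*s_*}\\&\le Cn^{p_*/2-1}m_*^{-p_*s_*}=C\psi_n^{1/2}.\end{aligned}$$

By (18), the third is at most $Cn^{-1/2}m_0^{-s_*}\le C(n\log n)^{-1/2}$. This proves (9), and (10) follows from (9) and (4). $\square$

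4.4. *Proof of Theorem 1.* We use the familiar chi-square mixture argument, as in [1] and [6], with the Cauchy–Schwarz step of Brown and Low [4]. The prior places one spike in each of several groups, in the manner of the independent blocks prior in [13].

Let $m$ be the power of two with $m_*/2<m\le m_*$, and let $\rho=c\sqrt{m\log n}/n$ for a small constant $c>0$. By (19), $\rho^2\ge c^2\psi_n/2$. For large $n$ we have $1\le n\rho\le m/2$. Put $h=m$ if $p\ge2$. If $p<2$, let $h$ be the power of two in $[n\rho,2n\rho)$. Set $a=\sqrt{\rho/h}$, so that $na^2\le1$ in both cases.

Split $\{m,\ldots,2m-1\}$ into $h$ groups of size $m/h$. Independently in each group, choose one coordinate uniformly and give it the value $\pm a$ with a fair random sign. Set all other coordinates to zero, and call this prior $\pi$.

Every $\theta$ in the support of $\pi$ has $Q(\theta)=\rho$. Its $L_p$ and Besov norms are at most

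$$(2m)^sh^{1/p-1/2}\rho^{1/2}\le Cm^{s_*}(n\rho)^{1/p_*}n^{-1/2}=C\Big(\frac{c^2m^\kappa\log n}{n^{p_*}}\Big)^{1/(2p_*)}\le Cc^{1/p_*}.$$

Thus $\pi$ is supported on $\Theta$ when $c$ is small.

Let $\Lambda$ be the likelihood ratio of the mixture $\int P_\theta\,d\pi$ with respect to $P_0$, and let $\theta,\theta'$ be independent draws from $\pi$. Since $\cosh x-1\le x^2$ on $[0,1]$,

$$E_0\Lambda^2=Ee^{n\langle\theta,\theta'\rangle}=\Big\{1+\frac hm\big(\cosh(na^2)-1\big)\Big\}^h\le e^{n^2\rho^2/m}=n^{c^2}.$$

Take $c$ so small that also $c^2<\gamma-(2-p_*/\kappa)$. Then

$$\Big|\int E_\theta\tilde Q\,d\pi\Big|\le(E_0\tilde Q^2)^{1/2}(E_0\Lambda^2)^{1/2}=O\big(n^{(c^2-\gamma)/2}\big)=o(\rho).$$

Hence for large $n$ some $\theta\in\Theta$ has $|E_\theta\tilde Q-Q(\theta)|\ge\rho/2$, and $\rho^2/4\ge c^2\psi_n/8$. $\square$
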